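\documentclass[leqno,12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\dbar}{\bar{\partial}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Ric}{Ric}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[An energy inequality for the Mabuchi soliton]
{An energy inequality for the Mabuchi soliton on extremal Fano manifolds}
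\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hisamoto and Nakamura that the
continuity path for the Mabuchi soliton is solvable up to its end point
when the Fano manifold has an extremal metric and Mabuchi constant less
than one. The main step is an elementary lower bound for the weighted
free energy in terms of the modified K-energy. It comes from expanding
a weighted Monge-Amp\`ere measure into a geometric series of ordinary
ones, and it replaces all estimates along the path. The proof covers
general $g$-solitons and $g$-extremal metrics.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By the theorem of Chen-Donaldson-Sun \cite{CDS15} and Tian \cite{Ti15},
K-polystability decides whether a Fano manifold carries a
K\"ahler-Einstein metric. When the Futaki invariant is non-zero, two of
the natural substitutes are Calabi's extremal metric \cite{Ca82} and
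the Mabuchi soliton \cite{Ma01}. They solve different equations, but
their existence problems are closely related.

It was observed by Nakamura that a Mabuchi soliton forces the existence
of an extremal metric; see \cite[Section 9.6]{Ma21}.
Apostolov-Lahdili-Nitta \cite{ALN24} proved the converse when the
Mabuchi constant is less than one. They use the Yau-Tian-Donaldson
correspondence of Han-Li \cite{HL23} for special test configurations,
and through it the minimal model program. Hisamoto-Nakamura \cite{HN24}
found an analytic proof by the continuity method, which Nakamura
\cite{Na26} has extended to weighted cscK metrics. In this paper we
derive the main theorem of \cite{HN24} from one inequality between
energy functionals.

We work in the setting of \cite{HN24}. Let $X$ be a Fano manifold of
dimension $n$ and $T\subset\Aut(X)$ a maximal compact torus. Every
$T$-invariant K\"ahler metric $\omega\in2\pi c_1(X)$ has a normalized
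moment map $\mu_\omega$, whose image is a fixed polytope $P$. Let $g$
be a smooth, positive, log concave function on $P$. We put
$g_\omega=g\circ\mu_\omega$ and scale $g$ so that
$\int_Xg_\omega\omega^n=\int_X\omega^n$.

\begin{dfn}
The metric $\omega$ is a \emph{$g$-soliton} if
$\Ric(\omega)-\omega=\dd\log g_\omega$. It is \emph{$g$-extremal} if
its scalar curvature is $S_\omega=n+1-g_\omega$.
\end{dfn}

For affine $g$ these are the Mabuchi soliton and the extremal metric.
The Mabuchi constant is
\[
m_X=\sup_X(1-g_\omega)=1-\min_Pg\geq0 .
\]
Thus the condition $m_X<1$ expresses the positivity of $g$. It is a
real restriction in the affine case, where $g$ is dictated by the
extremal vector field.

Fix a $T$-invariant K\"ahler metric $\omega_0\in2\pi c_1(X)$ with
normalized Ricci potential $\rho_0$, and write
$\omega_\phi=\omega_0+\dd\phi$. The continuity path is
\begin{equation}\label{path}
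g_{\omega_\phi}\,\omega_\phi^n=e^{-t\phi+\rho_0}\omega_0^n,
\qquad t\in[0,1].
\end{equation}
Its solutions at $t=1$ are the $g$-solitons. Denote by $\cT$ the set of
parameters $t\in[0,1]$ for which \eqref{path} has a smooth
$T$-invariant solution.

\begin{thm}[Hisamoto-Nakamura \cite{HN24}]\label{main}
The set $\cT$ is always a non-empty open subset of $[0,1]$. If $X$ has
a $g$-extremal metric and $m_X<1$, then $\cT=[0,1]$.
\end{thm}

A $g$-extremal metric makes the modified K-energy $M_g$ coercive. The
equation \eqref{path}, however, is governed by another functional, the
weighted free energy $F_g$. Both are recalled in \eqref{Mg} and
\eqref{Fg}. The difficulty of Theorem \ref{main} is to pass from $M_g$
to $F_g$, and our new result does this directly.

\begin{thm}\label{key}
Assume that $m_X<1$ and that $M_g$ is bounded from below. Then every
$T$-invariant K\"ahler potential $\phi$ satisfies
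\[
F_g(\phi)\geq(1-m_X)M_g(\phi)+m_X\inf M_g-\frac{\log2}{1-m_X}.
\]
\end{thm}

The idea is as follows. For $0<\e<\min g$, one can subtract $\e$ times
the ordinary Monge-Amp\`ere measure of $\phi$ from the weighted one and
still have a positive measure. After rescaling, the remainder is the
weighted Monge-Amp\`ere measure of a new potential $\phi'$. The
concavity of the Monge-Amp\`ere energy then gives
\[
F_g(\phi)\geq\e M_g(\phi)+(1-\e)F_g(\phi')-\log2,
\]
and we iterate.

The proof in \cite{HN24} differentiates along the path to obtain the
monotonicity of $I_g-J_g$ and an upper bound for $M_g$. It then
controls the torus action by means of the weighted Futaki invariant and
a convexity argument, and concludes with the entropy compactness
theorem in the finite energy space. Theorem \ref{key} makes these steps
unnecessary, since it lets us solve \eqref{path} for each $t$
separately by minimization. The results we quote are stated in Section
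\ref{prelim}; they are all background results of \cite{HN24} as well,
and none of them relates $M_g$ to $F_g$. The minimization in Section
\ref{criterion} is a variant of the variational method of
\cite{Be13,BBEGZ19,HL23}. The openness at interior points is the
classical argument of \cite{Au84,TZ00}, also used in \cite{HN24}.

Taking $t=1$ we recover the existence theorem of \cite{ALN24}.

\begin{cor}
If $m_X<1$ and $X$ has a $g$-extremal metric, then $X$ has a
$g$-soliton.
\end{cor}

For the converse see \cite{ALN24}, and for the equivalence with uniform
$g$-Ding stability see \cite{HL23}.

\section{Preliminary}\label{prelim}

\subsection{The weighted Monge-Amp\`ere measure}

Let $\cH$ be the convex set of smooth $T$-invariant functions $\phi$
with $\omega_\phi>0$. For $\sigma\in T_\C$ we define
$\sigma[\phi]\in\cH$, up to a constant, by
$\omega_{\sigma[\phi]}=\sigma^*\omega_\phi$. By a \emph{volume form} we
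always mean a smooth, positive, $T$-invariant one of total mass one.
With $V=\int_X\omega_0^n$ and $g_\phi=g_{\omega_\phi}$, examples are
\[
\MA(\phi)=V^{-1}\omega_\phi^n,\qquad
\MA_g(\phi)=g_\phi\MA(\phi),\qquad
\nu_0=V^{-1}e^{\rho_0}\omega_0^n .
\]
The Ricci form of $\nu_0$ is $\omega_0$, and \eqref{path} reads
$\MA_g(\phi)=e^{-t\phi}\nu_0$.

Put $\Delta_{g,\phi}u=-g_\phi^{-1}\dbar^*(g_\phi\dbar u)$. This
operator is self-adjoint with respect to $\MA_g(\phi)$. For a real
$T$-invariant function $u$, the derivative of $g_{\phi+su}$ at $s=0$ is
$\langle\dbar u,\dbar g_\phi\rangle$ (see \cite[Section 2]{HL23}).
Hence
\begin{equation}\label{variation}
\frac{d}{ds}\Big|_{s=0}\MA_g(\phi+su)=(\Delta_{g,\phi}u)\MA_g(\phi).
\end{equation}

We use the weighted Calabi-Yau theory in the following form.

\begin{thm}[Berman-Witt Nystr\"om, Han-Li]\label{CY}
\leavevmode
\begin{enumerate}
\item The operator $\MA_g$ extends to continuous $T$-invariant
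$\omega_0$-psh functions, and takes uniformly convergent sequences to
weakly convergent ones.
\item Every volume form equals $\MA_g(\phi)$ for some $\phi\in\cH$.
\item A continuous $T$-invariant $\omega_0$-psh solution of
\eqref{path} lies in $\cH$.
\end{enumerate}
\end{thm}

Part (1) is \cite[Theorem 1.1]{BW14}. That result is stated for
decreasing sequences, but a uniformly convergent sequence has a
subsequence which decreases after adding small constants. A continuous
solution in (2) is given by \cite[Theorem 1.2]{BW14}. The smoothness in
(2) and (3) is the regularity argument of
\cite[Proposition 3.8]{HL23}, which treats right-hand sides with
density $e^{\psi^+-\psi^-}$ for quasi-psh functions $\psi^\pm$. Only
here is the log concavity of $g$ used; see \cite{JP26} for a Laplacian
estimate for solitons without it.

\subsection{Energy functionals}

The weighted Monge-Amp\`ere energy $E_g$ is defined by
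$d_\phi E_g=\MA_g(\phi)$ and $E_g(0)=0$. We write $E$ when $g\equiv1$.
By \eqref{variation} the second derivative of $E_g$ in the direction
$u$ is $-\int_X|\dbar u|^2\MA_g(\phi)$. So $E_g$ is concave, that is,
\begin{equation}\label{concave}
\int_X\phi\MA_g(\psi)-E_g(\phi)\geq\int_X\psi\MA_g(\psi)-E_g(\psi)
\qquad(\phi,\psi\in\cH).
\end{equation}
The case $\psi=0$ shows that $E_g(\phi)\leq\sup_X\phi$.

Aubin's functionals are $J(\phi)=\int_X\phi\MA(0)-E(\phi)\geq0$ and
\[
(I_g-J_g)(\phi)=E_g(\phi)-\int_X\phi\MA_g(\phi)
=\int_0^1s\,ds\int_X|\dbar\phi|^2_{\omega_{s\phi}}\MA_g(s\phi),
\]
where the last equality follows from \eqref{variation}. Comparing with
the case $g\equiv1$ and using the standard inequality $I-J\geq J/n$, we
get
\begin{equation}\label{IJ}
I_g-J_g\geq\frac{\min g}{n}\,J .
\end{equation}

The relative entropy of two volume forms is
$\Ent(\nu|\nu')=\int_X\log(\nu/\nu')\,\nu$, and we abbreviate
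$\Ent(\nu|\nu_0)$ to $\Ent(\nu)$. It satisfies Pinsker's inequality
$\Ent(\nu|\nu')\geq\frac12\big(\int_X|\nu-\nu'|\big)^2$. For
$t\in(0,1]$ put
\[
L_t(\phi)=-\log\int_Xe^{-t\phi}\nu_0,\qquad
\nu_{t,\phi}=e^{-t\phi+L_t(\phi)}\nu_0 .
\]
Then $\nu_{t,\phi}$ is a volume form, and for every volume form $\nu$
\begin{equation}\label{gibbs}
\Ent(\nu)+t\int_X\phi\,\nu=L_t(\phi)+\Ent(\nu|\nu_{t,\phi}).
\end{equation}

The modified K-energy, the free energy and the Ding functional are
\begin{align}
M_g(\phi)&=\Ent(\MA(\phi))+\int_X\phi\MA(\phi)-E_g(\phi),\label{Mg}\\
F_{g,t}(\phi)&=\Ent(\MA_g(\phi))
 +t\Big(\int_X\phi\MA_g(\phi)-E_g(\phi)\Big),\label{Fg}\\
D_{g,t}(\phi)&=L_t(\phi)-tE_g(\phi).\label{Dg}
\end{align}
We write $F_g=F_{g,1}$ and $D_g=D_{g,1}$. None of these functionals
changes when a constant is added to $\phi$. By the Chen-Tian formula,
$M_g$ agrees up to a constant with $M+E-E_g$, where $M$ is the
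K-energy. Its critical points are therefore the $g$-extremal metrics.
From \eqref{gibbs} we read off
\begin{equation}\label{gap}
\begin{split}
F_{g,t}(\phi)-D_{g,t}(\phi)&=\Ent(\MA_g(\phi)|\nu_{t,\phi})\geq0,\\
M_g(\phi)-D_g(\phi)&=\Ent(\MA(\phi)|\nu_{1,\phi})\geq0 .
\end{split}
\end{equation}

\begin{thm}\label{coercive}
\leavevmode
\begin{enumerate}
\item If $X$ has a $g$-extremal metric, then $M_g$ is
$T_\C$-invariant, and there are constants $\delta,C>0$ such that
\[
M_g(\phi)\geq\delta\inf_{\sigma\in T_\C}J(\sigma[\phi])-C
\qquad(\phi\in\cH).
\]
\item If $X$ has a $g$-soliton, then $D_g$ is bounded from below.
\end{enumerate}
\end{thm}

Part (1) is due to He \cite{He19} for affine $g$ and to
Apostolov-Jubert-Lahdili \cite{AJL23} in general; it is stated in this
form in \cite[Theorem 3]{ALN24}. Part (2) is contained in
\cite[Theorem 1.6]{HL23}. We need it only for the openness of $\cT$ at
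$t=1$.

Finally we recall three standard unweighted estimates. Let
$\cH_0=\{\phi\in\cH:\sup_X\phi=0\}$.

\begin{thm}\label{estimates}
\leavevmode
\begin{enumerate}
\item \textup{(Tian \cite{Ti87})} There is $\alpha\in(0,1)$ such that
$\int_Xe^{-\alpha\phi}\nu_0$ is bounded on $\cH_0$. In particular, for
each volume form $\nu$ the integral $\int_X|\phi|\,\nu$ is bounded on
$\cH_0$.
\item \textup{(Uniform Skoda theorem \cite[Corollary 3.2]{Ze01},
\cite[Proposition 1.4]{BBEGZ19})} For all $p,A>0$, the integral
$\int_Xe^{-p\phi}\nu_0$ is bounded on $\{\phi\in\cH_0:J(\phi)\leq A\}$.
\item \textup{(Ko\l odziej \cite{Ko08}; see also \cite{DDGHKZ14})} For
every $A>0$, the set of $\phi\in\cH_0$ with
$\|\MA(\phi)/\nu_0\|_{L^2(\nu_0)}\leq A$ is relatively compact in
$C^0(X)$.
\end{enumerate}
\end{thm}

\section{The continuity path for $g$-solitons}

This section does not involve $g$-extremal metrics. We give a criterion
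for $t$ to belong to $\cT$ and prove the first assertion of Theorem
\ref{main}.

\subsection{A criterion for solvability}\label{criterion}

The next lemma is Berman's duality \cite{Be13}, in the weighted form of
\cite{HL23}. The passage from $\phi$ to $\psi$ is a step of the Ricci
iteration \cite{Ru08}.

\begin{lem}\label{duality}
If $\phi,\psi\in\cH$ satisfy $\MA_g(\psi)=\nu_{t,\phi}$, then
$F_{g,t}(\psi)\leq D_{g,t}(\phi)$. Consequently
$\inf F_{g,t}=\inf D_{g,t}$.
\end{lem}

\begin{proof}
By \eqref{gibbs} with $\nu=\nu_{t,\phi}$, followed by \eqref{concave},
\[
D_{g,t}(\phi)=\Ent(\MA_g(\psi))
+t\Big(\int_X\phi\MA_g(\psi)-E_g(\phi)\Big)\geq F_{g,t}(\psi).
\]
Such a $\psi$ exists for every $\phi$ by Theorem \ref{CY} (2), and
$F_{g,t}\geq D_{g,t}$ by \eqref{gap}.
\end{proof}

\begin{prop}\label{solve}
Let $t\in(0,1]$. Suppose that $F_{g,t}$ is bounded from below and has a
minimizing sequence $\phi_j$ with $J(\phi_j)$ bounded. Then $t\in\cT$.
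\end{prop}

\begin{proof}
We may assume $\phi_j\in\cH_0$. Choose $\psi_j\in\cH_0$ with
$\MA_g(\psi_j)=\nu_{t,\phi_j}$. By Lemma \ref{duality} and \eqref{gap},
\[
\inf F_{g,t}\leq D_{g,t}(\psi_j)\leq F_{g,t}(\psi_j)
\leq D_{g,t}(\phi_j)\leq F_{g,t}(\phi_j)\longrightarrow\inf F_{g,t}.
\]
Hence $F_{g,t}(\psi_j)-D_{g,t}(\psi_j)\to0$. By \eqref{gap} and
Pinsker's inequality,
\begin{equation}\label{almost}
\int_X|\MA_g(\psi_j)-\nu_{t,\psi_j}|\longrightarrow0 .
\end{equation}
Since $\phi_j\leq0$, we have $L_t(\phi_j)\leq0$ and so
$\MA(\psi_j)\leq(\min g)^{-1}e^{-t\phi_j}\nu_0$. These densities are
bounded in $L^2$ by Theorem \ref{estimates} (2). By Theorem
\ref{estimates} (3), a subsequence of $\psi_j$ converges uniformly to a
continuous $T$-invariant $\omega_0$-psh function $\psi$. Theorem
\ref{CY} (1) and \eqref{almost} give $\MA_g(\psi)=\nu_{t,\psi}$. Thus
$\psi-L_t(\psi)/t$ solves \eqref{path}, and it lies in $\cH$ by Theorem
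\ref{CY} (3).
\end{proof}

\begin{cor}\label{below}
If $s\in(0,1]$ and $F_{g,s}$ is bounded from below, then
$[0,s)\subset\cT$.
\end{cor}

\begin{proof}
Theorem \ref{CY} (2) gives $0\in\cT$. For $0<t<s$, \eqref{IJ} yields
\[
F_{g,t}=F_{g,s}+(s-t)(I_g-J_g)\geq cJ-C
\]
with $c>0$. So Proposition \ref{solve} applies to any minimizing
sequence.
\end{proof}

\subsection{The openness of $\cT$}

\begin{prop}\label{open}
The set $\cT$ contains $0$ and is open in $[0,1]$.
\end{prop}

\begin{proof}
Take $\alpha$ as in Theorem \ref{estimates} (1). Since $E_g\leq0$ on
$\cH_0$, we have $F_{g,\alpha}\geq D_{g,\alpha}\geq L_\alpha\geq-C$
there. Hence $[0,\alpha)\subset\cT$ by Corollary \ref{below}.

If $1\in\cT$, then $F_g\geq D_g\geq-C$ by Theorem \ref{coercive} (2).
Hence $\cT=[0,1]$, again by Corollary \ref{below}.

Now let $\phi$ solve \eqref{path} at $t\in(0,1)$. By \eqref{variation},
the linearization of $\phi\mapsto\log(\MA_g(\phi)/\nu_0)+t\phi$ is the
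self-adjoint elliptic operator $\Delta_{g,\phi}+t$. By the implicit
function theorem in $T$-invariant H\"older spaces and Schauder theory,
it suffices to show that this operator is injective. The equation
\eqref{path} gives
\[
R:=\Ric(\omega_\phi)-\dd\log g_\phi=t\omega_\phi+(1-t)\omega_0 .
\]
Suppose $\Delta_{g,\phi}u=-tu$, and let $Z$ be the $(1,0)$-gradient of
$u$ for $\omega_\phi$. Viewing $R$ as a Hermitian form, the weighted
Bochner formula (see \cite[Section 2.4]{Fu88}) reads
\[
\int_X|\Delta_{g,\phi}u|^2\MA_g(\phi)
=\int_X\big(|\dbar Z|^2+R(Z,\bar Z)\big)\MA_g(\phi).
\]
Integration by parts shows that the left-hand side equals
$t\int_X|Z|^2_{\omega_\phi}\MA_g(\phi)$. Therefore
$(1-t)\int_X|Z|^2_{\omega_0}\MA_g(\phi)\leq0$. So $u$ is constant, and
$u=0$ because $t>0$.
\end{proof}

\section{Estimate of $F_g$ in terms of $M_g$}

We now prove Theorem \ref{key}. Fix $\e$ with
$0<\e<\min g=1-m_X\leq1$, and put
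\[
\kappa=1-\frac{\e}{\max g}\in(0,1).
\]

\begin{lem}\label{split}
For every $\phi\in\cH$ there is $\phi'\in\cH_0$ such that
\begin{gather}
F_g(\phi)\geq\e M_g(\phi)+(1-\e)F_g(\phi')-\log2,\label{step}\\
(1-\e)\MA_g(\phi')\leq\kappa\MA_g(\phi).\label{shrink}
\end{gather}
\end{lem}

\begin{proof}
By the choice of $\e$, the measure $(1-\e)^{-1}(g_\phi-\e)\MA(\phi)$ is
a volume form. By Theorem \ref{CY} (2) it equals $\MA_g(\phi')$ for
some $\phi'\in\cH_0$. Thus
\begin{equation}\label{mixture}
\MA_g(\phi)=\e\MA(\phi)+(1-\e)\MA_g(\phi').
\end{equation}
The last term is $(1-\e/g_\phi)\MA_g(\phi)$, which gives
\eqref{shrink}.

Next we use the usual lower bound for the entropy of a mixture. If
$\nu=\e\nu_1+(1-\e)\nu_2$, then $\nu\geq\e\nu_1$ and
$\nu\geq(1-\e)\nu_2$, so
\begin{align*}
\Ent(\nu)
&\geq\e\int_X\log\Big(\frac{\e\nu_1}{\nu_0}\Big)\nu_1
+(1-\e)\int_X\log\Big(\frac{(1-\e)\nu_2}{\nu_0}\Big)\nu_2\\
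&\geq\e\Ent(\nu_1)+(1-\e)\Ent(\nu_2)-\log2 .
\end{align*}
Substituting \eqref{mixture} into the definition of $F_g(\phi)$, we
obtain
\begin{align*}
F_g(\phi)+\log2\geq{}&
\e\Big(\Ent(\MA(\phi))+\int_X\phi\MA(\phi)-E_g(\phi)\Big)\\
&+(1-\e)\Big(\Ent(\MA_g(\phi'))+\int_X\phi\MA_g(\phi')-E_g(\phi)\Big).
\end{align*}
The first bracket is $M_g(\phi)$. The second is at least $F_g(\phi')$
by \eqref{concave}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Put $\phi_0=\phi$ and $\phi_{k+1}=(\phi_k)'$. Applying \eqref{step} $N$
times, we get
\begin{equation}\label{iterate}
F_g(\phi)\geq\sum_{k=0}^{N-1}(1-\e)^k\big(\e M_g(\phi_k)-\log2\big)
+(1-\e)^NF_g(\phi_N).
\end{equation}
We bound the last term from below. Since $\phi_N\leq0$, we have
$E_g(\phi_N)\leq0$. The entropy is non-negative, so
$F_g(\phi_N)\geq\int_X\phi_N\MA_g(\phi_N)$. By \eqref{shrink},
$(1-\e)^N\MA_g(\phi_N)\leq\kappa^N\MA_g(\phi)$. Therefore
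\[
(1-\e)^NF_g(\phi_N)\geq\kappa^N\int_X\phi_N\MA_g(\phi)
\geq-C_\phi\kappa^N,
\]
where $C_\phi$ is independent of $N$, by Theorem \ref{estimates} (1)
applied to the fixed volume form $\MA_g(\phi)$.

In \eqref{iterate} use $M_g(\phi_k)\geq\inf M_g$ for $k\geq1$, and let
$N\to\infty$. As $\kappa<1$, the result is
\[
F_g(\phi)\geq\e M_g(\phi)+(1-\e)\inf M_g-\frac{\log2}{\e}.
\]
It remains to let $\e$ increase to $1-m_X$.
\end{proof}

\begin{rem}
Combined with \eqref{gap} and Lemma \ref{duality}, Theorem \ref{key}
shows that $M_g$ is bounded from below if and only if $D_g$ is. In that
case
\[
0\leq\inf M_g-\inf D_g\leq\frac{\log2}{1-m_X}.
\]
\end{rem}

\section{The equality $\cT=[0,1]$}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Proposition \ref{open}. Suppose now that $X$ has
a $g$-extremal metric and $m_X<1$. By Theorem \ref{coercive} (1), $M_g$
is bounded from below, so Theorem \ref{key} gives
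\[
F_g(\phi)\geq(1-m_X)\,\delta\inf_{\sigma\in T_\C}J(\sigma[\phi])-C'
\qquad(\phi\in\cH).
\]
In particular $F_g$ is bounded from below, and $[0,1)\subset\cT$ by
Corollary \ref{below}.

For $t=1$ we note that $F_g$ is $T_\C$-invariant. Indeed, \eqref{gap}
gives
\[
F_g(\phi)=M_g(\phi)+\Ent(\MA_g(\phi)|\nu_{1,\phi})
-\Ent(\MA(\phi)|\nu_{1,\phi}).
\]
The term $M_g$ is invariant by Theorem \ref{coercive} (1). The measure
$\nu_{1,\phi}$ is the unique volume form with Ricci form $\omega_\phi$.
Hence replacing $\phi$ by $\sigma[\phi]$ pulls back each of
$\MA(\phi)$, $\MA_g(\phi)$ and $\nu_{1,\phi}$ by $\sigma$, which leaves
both entropies unchanged.

Let $\phi_j$ be a minimizing sequence for $F_g$. By the inequality
above there are $\sigma_j\in T_\C$ with $J(\sigma_j[\phi_j])$ bounded.
By invariance, $\sigma_j[\phi_j]$ is again a minimizing sequence.
Proposition \ref{solve} now gives $1\in\cT$.
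\end{proof}

\end{document}
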